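\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{plain}
\newtheorem{innerthm}{Theorem}
\newenvironment{maintheorem}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\setlist[enumerate]{label=\normalfont(\arabic*)}
\DeclareMathOperator{\dist}{dist}

\title{Triangulated spheres and planar degree sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
With cuts and glues loosely analogous to those that Tsang and Wilson used for $\mathbf Y$-frieze patterns, we determine two exponents which govern the difficulty of Hakimi's problem on the degree sequences of planar graphs. Under the Exponential Time Hypothesis, recognising these sequences takes time $2^{n^{1/2-o(1)}}$, so the exponent in the $2^{O(\sqrt n)}$ algorithm of Zhang and Tian is optimal. We also prove that the distance to the nearest planar degree sequence is NP-hard to estimate within $n^{1-\varepsilon}$, and deduce the same for the number of hexagons needed in Eberhard's theorem.
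\end{abstract}
\maketitle

\section{Introduction}

In 1891, Eberhard studied the lists of polygons that occur as the faces of a simple convex polyhedron \cite{Eb}. Euler's formula requires the face sizes $k$ to satisfy $\sum(6-k)=12$, and he showed that every such list occurs once suitably many hexagons are added. Fisher later proved that linearly many hexagons suffice \cite{Fi}; see \cite{DGMS} for an account. By duality and Steinitz's theorem, these are statements about the vertex degrees of triangulated spheres.

In 1963, Hakimi asked more generally which lists of integers are the degree sequences of simple planar graphs \cite[Appendix IV, Problem 35]{BM}. For sixty years the answer was known only for special families, such as nearly regular lists \cite{SH} and lists with small sum \cite{BBPRR1}. Approximate realisations were studied as a substitute in the outerplanar case \cite{BBPRR2}.

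In November 2026, Zhang and Tian proved that Hakimi's problem is NP-complete, and gave an algorithm which solves it in time $2^{O(\sqrt n)}$ for lists of length $n$ \cite{ZT}. Their theorems lead to two questions which, to our knowledge, have been open until now. Can the exponent $\frac12$ be lowered? Does the problem become tractable if some error in the degrees is allowed?

Our approach has a parallel in the theory of frieze patterns. Conway and Coxeter analysed the vertex degrees of a triangulated polygon by cutting off ears \cite{CC}. Recently, Tsang and Wilson extended this method to $\mathbf Y$-frieze patterns \cite{TW}. They show that arithmetic forces certain patterns of small entries, cut these patterns away, and use an alternating product of the entries to control how they can be glued back. Along the way, a factor of $2$ in the entries is traced to a dissection into quadrilaterals, each with a chosen diagonal.

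We also cut away small entries, but on the sphere. Cutting away vertices of degree $3$ halves the other degrees, and the parities lost in doing so force prescribed edges. Cutting away vertices of degree $4$ leaves a dissection into triangles and quadrilaterals with chosen diagonals, and an alternating sum of degrees must vanish along each tree of diagonals.

Section \ref{prelim} fixes the terminology, and Section \ref{cuts} develops the two cuts. The two questions are answered in Sections \ref{recognition} and \ref{nearly}, respectively, by the following \textbf{main theorems}.

\begin{maintheorem}{A}[Theorem \ref{time}]
Assume the Exponential Time Hypothesis. There is a constant $C$ such that no algorithm decides whether a list of length $n$ is the degree sequence of a planar graph in time
\[
2^{\sqrt n/2^{C\sqrt{\log n}}}\, n^{O(1)}.
\]
In particular, no algorithm does so in time $2^{O(n^{1/2-\varepsilon})}$ for any $\varepsilon>0$.
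\end{maintheorem}

\begin{maintheorem}{B}[Theorem \ref{gap}]
For every $\varepsilon>0$, it is NP-hard to distinguish the lists of length $n$ which are degree sequences of planar graphs from those at $\ell^1$-distance greater than $n^{1-\varepsilon}$ from every such sequence.
\end{maintheorem}

Both theorems hold for lists with sum $6n-12$, that is, for triangulations. Such a list is within distance $6n$ of the zero list, so the exponent in Theorem B is also best possible. Corollary \ref{hexagons} gives the consequence for Eberhard's theorem. We do not know whether the factor $2^{C\sqrt{\log n}}$ in Theorem A can be removed.

The closest earlier work is \cite{ZT}, to which the NP-completeness of the problem is due. The proof there encodes \textsc{3-Partition}, and our arguments are independent of it. Theorem A requires more than a polynomial reduction: a formula with $m$ clauses has to fit into $m^{2+o(1)}$ vertices. Theorem B requires a reduction that survives $n^{1-\varepsilon}$ errors. We take from \cite{TW} the general idea of cutting away small entries, but none of its theorems.

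\subsection*{Acknowledgments}
Several other ideas are borrowed. Stacking a vertex on every face is the Kleetope construction \cite{Gr}, and counting the triangles that a simple polyhedron can accommodate goes back at least to Barnette \cite{Ba}. The toroidal gadget in Proposition \ref{graph} is Holyer's \cite{Ho}. Proposition \ref{numbers} adapts the constructions of Behrend \cite{Beh} and Ruzsa and Szemer\'edi \cite{RS}. Behrend's sets were used for lower bounds on numerical problems in \cite{ABHS}.

\section{Preliminaries and definitions}\label{prelim}

Graphs are simple unless called multigraphs, and logarithms are to base $2$. We write $[v\in M]$ for the indicator of $v\in M$.

\begin{definition}[Triangulations]
A \textbf{triangulation} is a plane graph with at least four vertices in which every face is bounded by a triangle.
\end{definition}

We use the following standard facts. A triangulation with $n$ vertices has $3n-6$ edges and $2n-4$ faces. The neighbours of a vertex form a cycle, called its \textbf{link}. If $n\geq5$, then no two vertices of degree $3$ are adjacent, and deleting one of them leaves a triangulation. Every planar graph with at least four vertices can be completed to a triangulation by adding edges.

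\begin{definition}[Lists]
A \textbf{list} of length $n$ is a function $d:V\to\mathbb Z_{\geq0}$ with $|V|=n$. A graph on $V$ \textbf{realises} $d$ if each vertex $v$ has degree $d(v)$, and $d$ is \textbf{planar} if a planar graph realises it. We put
\[
\dist(d):=\min_G\sum_{v\in V}|\deg_G(v)-d(v)|,
\]
where $G$ runs over the planar graphs on $V$. The list is \textbf{full} if $n\geq 4$, all entries are at least $3$, and $\sum d(v)=6n-12$.

If $K$ is a triangulation whose vertex set contains $V$, then a vertex $v$ of $K$ is \textbf{bad} for $d$ if $v\notin V$ or $\deg_K(v)\neq d(v)$.
\end{definition}

\begin{theorem}[Theorems 1.1 and 1.2 in \cite{ZT}]
Deciding whether a list is planar is NP-complete, even for full lists. It can be done in time $2^{O(\sqrt n)}$ plus time linear in the size of the input.
\end{theorem}

We shall need three published results.
\begin{enumerate}
\item The Exponential Time Hypothesis (ETH) implies that no deterministic algorithm decides the satisfiability of $3$-CNF formulas with $m$ clauses in time $2^{o(m)}$ \cite{IPZ}.
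\item Every permutation of $\{0,\dots,2^r-1\}$ can be written, in time polynomial in $2^r$, as a product of $2r-1$ permutations, each of which changes at most one binary digit of every number \cite{Ben,Wa}.
\item Deciding whether a planar graph of maximum degree at most $4$ is $3$-colourable is NP-complete \cite{GJS}.
\end{enumerate}

The last statement of this section is an additive counterpart of the alternating product in \cite[Proposition 2.8]{TW}. It is what turns a shortage of quadrilaterals into equations between degrees.

\begin{proposition}\label{alternating}
Let $S$ be a loopless multigraph with $h$ vertices and $s$ weighted edges, and let $w(v)$ be the total weight of the edges at $v$. Then at least $h-s$ components of $S$ are trees. On each of these we have $\sum\pm w(v)=0$, where adjacent vertices receive opposite signs.
\end{proposition}

\begin{proof}
A tree has one more vertex than it has edges, and any other component has at least as many edges as vertices. In the sum, the weight of each edge appears once with each sign.
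\end{proof}

\section{Cuts and glues}\label{cuts}

Our cuts are named after the degree of the vertices they remove.

\begin{definition}[$3$-glue and $4$-glue]\leavevmode
\begin{enumerate}
\item A \textbf{$3$-glue} at a face adds a vertex inside it, joined to its three corners. The reverse operation is a \textbf{$3$-cut}.
\item A \textbf{strip} of length $\ell\geq1$ in a quadrilateral $uwu'w'$ is a path of $\ell$ new vertices, all joined to $u$ and $u'$, with the first also joined to $w$ and the last to $w'$. We call $u,u'$ its \textbf{poles} and $w,w'$ its \textbf{ends}. A \textbf{$4$-glue} at an edge $uu'$ deletes this edge and fills the resulting quadrilateral with a strip having poles $u,u'$.
\item A \textbf{nest} in a triangle consists of three new, mutually adjacent vertices, each joined to a different pair of corners. A \textbf{$4$-cut} deletes the vertices of a strip or a nest.
\end{enumerate}
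\end{definition}

\begin{definition}[Doubling]
Let $d$ be a full list on $V$, with $|V|=n$, and let $M\subseteq V$ have size $3q$. Take a set $Y$ of $2n-4-q$ new elements. The \textbf{double} of $d$ along $M$ is the list $d'$ on $V\sqcup Y$ given by
\[
d'(v)=2d(v)-[v\in M]\quad(v\in V),\qquad d'(y)=3\quad(y\in Y).
\]
Its sum is $6(3n-4-q)-12$, so it is again full.
\end{definition}

\begin{proposition}\label{doubling}
Let $d'$ be the double of $d$ along $M$.
\begin{enumerate}
\item If a triangulation $K$ realises $d$ and $M$ is a disjoint union of faces of $K$, then performing $3$-glues at all other faces realises $d'$.
\item Let $G$ be a triangulation with at most $\Delta$ bad vertices for $d'$. Then $3$-cuts at vertices of $Y$ produce a triangulation $K$ with at most $6\Delta$ bad vertices for $d$. Moreover, $K$ has at least $q-15\Delta$ pairwise disjoint faces whose vertices lie in $M$ and are not bad for $d$.
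\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is immediate. For (2), perform a $3$-cut at every vertex of $Y$ which has degree $3$ in $G$. These vertices are pairwise non-adjacent, so we obtain a triangulation $K$, and they lie in distinct faces of $K$. Let $U$ be the set of the remaining faces of $K$, and let $u(v)$ be the number of faces of $U$ at $v$. Then
\begin{equation}\label{parity}
\deg_G(v)=2\deg_K(v)-u(v).
\end{equation}
Suppose that $j$ vertices of $Y$ survive and that $x$ vertices of $G$ lie outside $V\sqcup Y$. All of them are bad for $d'$, so $j+x\leq\Delta$. We have
\[
|U|=2(n+j+x)-4-(2n-4-q-j)=q+3j+2x,
\]
and hence $q\leq|U|\leq q+3\Delta$.

Let $M^\circ$ consist of the vertices of $M$ which are not bad in $G$. By \eqref{parity}, $u$ is odd on $M^\circ$. Thus every term of the following sum over the vertices of $K$ is non-negative:
\begin{equation}\label{excess}
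\sum_v\bigl(u(v)-[v\in M^\circ]\bigr)=3|U|-|M^\circ|\leq10\Delta.
\end{equation}
Call a vertex of $K$ \emph{sound} if it is not bad in $G$ and $u(v)=[v\in M]$. A sound vertex lies in $V$ and has degree $d(v)$ in $K$, by \eqref{parity}. An unsound vertex which is not bad in $G$ contributes at least $2$ to \eqref{excess}, so there are at most $5\Delta$ of these. Therefore at most $6\Delta$ vertices are unsound.

By \eqref{excess}, the sum of $u$ over the unsound vertices is at most $10\Delta+5\Delta$. So at least $q-15\Delta$ faces of $U$ have only sound vertices. Such vertices lie in $M$ and have $u=1$, so these faces are disjoint.
\end{proof}

\begin{example}
The only triangulation with five vertices has degrees $(4,4,4,3,3)$. Its vertices of degree $4$ do not form a face, so the double $(7,7,7,6,6,3,3,3,3,3)$ along them is not planar. The double $(7,7,8,5,6,3,3,3,3,3)$ along a face is planar.
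\end{example}

Repeated doubling lets us record several adjacency conditions in the degrees alone. Given subsets $M_1,\dots,M_k$ of $V$, a \textbf{matched realisation} of $d$ is a triangulation realising $d$ in which each $M_j$ induces a graph with a perfect matching.

\begin{theorem}\label{forcing}
Let $d$ be a full list on $V$, and let $M_1,\dots,M_k\subseteq V$ have even size. In time polynomial in $9^k|V|$, one can compute a full list $d^*$ of length between $|V|$ and $9^k|V|$ with the following properties.
\begin{enumerate}
\item If $d$ has a matched realisation, then $d^*$ is planar.
\item Put $\Delta=2\cdot36^k\dist(d^*)$. There is a triangulation with at most $\Delta$ bad vertices for $d$, in which each $M_j$ induces a graph with a matching that misses at most $2\Delta$ of its vertices.
\end{enumerate}
In particular, $d^*$ is planar if and only if $d$ has a matched realisation.
\end{theorem}

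\begin{proof}
First consider a single set $M$ of size $2q$. Double $d$ along the empty set, let $Y$ be the set of new elements, and choose $Y_0\subseteq Y$ of size $q$. Now double again, along $M\cup Y_0$. The length grows by a factor of at most $9$.

Suppose that $K$ realises $d$ and has a perfect matching on $M$. Perform a $3$-glue at every face, and choose one face of $K$ at each matching edge. The chosen faces are distinct, so we may name their new vertices $Y_0$. Then $M\cup Y_0$ is a disjoint union of faces. By Proposition \ref{doubling}(1), the new list is realised by a triangulation which induces $K$ on $V$.

Conversely, take a triangulation with at most $\Delta_0$ bad vertices for the new list, and apply Proposition \ref{doubling}(2) twice. The result has at most $36\Delta_0$ bad vertices for $d$. The first application gives at least $q-15\Delta_0$ disjoint faces inside $M\cup Y_0$, in which every vertex of $Y_0$ has degree $3$. Each of these faces has at most one vertex in $Y_0$, so it contains an edge inside $M$. These edges form a matching missing at most $30\Delta_0$ vertices of $M$.

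Define $d^*$ by performing this construction for $M_1,\dots,M_k$ in turn. None of the glues or cuts changes the graph induced on $V$, so (1) follows by induction.

For (2), take a planar graph at distance $\delta=\dist(d^*)$ from $d^*$. Since $d^*$ is full, at most $\delta/2$ edges complete it to a triangulation, and this has at most $2\delta$ bad vertices for $d^*$. Now undo the $k$ constructions in reverse order.
\end{proof}

We turn to vertices of degree $4$.

\begin{proposition}\label{dissection}
Let $K$ be a triangulation with at least three vertices of degree greater than $4$. Let $Q$ be any set of vertices of degree $4$, and let $H$ be the set of the other vertices. Then every component of $K[Q]$ is a strip or a nest whose surrounding vertices lie in $H$.

Consequently, $4$-cuts produce a plane graph $K[H]$ with $s$ quadrilateral faces and $2|H|-4-2s$ triangular faces, where $s$ is the number of strips. If $v\in H$ has degree $\delta(v)$ in $K[H]$, and $w(v)$ is the total length of the strips with pole $v$, then
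\begin{equation}\label{error}
0\leq\deg_K(v)-w(v)\leq3\delta(v).
\end{equation}
\end{proposition}

\begin{proof}
The hypothesis ensures that $K$ is not a bipyramid, and in particular not an octahedron.

Suppose that a component contains a face $v_1v_2v_3$. Let $u_i$ be the third vertex of the other face on the side opposite $v_i$. The link of $v_1$ is $v_2v_3u_2u_3$, and similarly for $v_2$ and $v_3$. So the $u_i$ are distinct, and the $v_i$ form a nest in the triangle $u_1u_2u_3$. If some $u_i$ had degree $4$, then $u_1u_2u_3$ would be a face and $K$ would be an octahedron. Hence the $u_i$ lie in $H$.

Now suppose that a component contains no face. Each of its vertices has at most two neighbours in $Q$, and if there are two, they are opposite in its link. So the component is a path or a cycle, and the same two vertices $u,u'\in H$ complete the two faces at each of its edges. For a single vertex, choose $u,u'$ to be either opposite pair in its link. If the component were a cycle, then $K$ would be a bipyramid. So it is a path, and its extreme vertices have remaining neighbours $w,w'\in H$. If $w=w'$, then $K$ is again a bipyramid. Thus the component is a strip in $uwu'w'$.

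The number of triangular faces follows from Euler's formula. Finally, each of the $\delta(v)$ faces of $K[H]$ at $v$ contains at most two neighbours of $v$ that are not counted by $w(v)$. This gives \eqref{error}.
\end{proof}

\section{Recognition of planar lists}\label{recognition}

We shall encode a formula first in a graph, then in a set of small integers, and finally in a list. Throughout, the implied constants are absolute.

\begin{proposition}\label{graph}
From a $3$-CNF formula with $m\geq2$ clauses, one can compute in polynomial time an integer $N=2^r=O(m)$, a tripartite graph $\Gamma$ with parts $U_0,U_1,U_2$, and a map $p:V(\Gamma)\to\{0,\dots,N-1\}$ such that:
\begin{enumerate}
\item $\Gamma$ has $O(m\log m)$ edges and bounded degree, and two of its components are triangles;
\item each value of $p$ is taken $O(\log m)$ times, and the values at adjacent vertices differ by $0$ or a power of $2$;
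\item the edges of $\Gamma$ can be partitioned into triangles if and only if the formula is satisfiable.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1: exact cover.} We may assume that no clause repeats a variable. For each clause, create one set for every satisfying assignment of its variables, and one element belonging to all these sets. Whenever clauses $C,C'$ contain consecutive occurrences of a variable, create an element belonging to the sets of $C$ in which the variable is true and to the sets of $C'$ in which it is false. This element is covered exactly once precisely when the assignments chosen for $C$ and $C'$ agree on the variable.

So an exact cover exists if and only if the formula is satisfiable. The incidence graph of sets and elements has maximum degree at most $8$, and at most $7m$ nodes on each side.

\textbf{Step 2: routing.} Let $N=2^r$ be the least power of $2$ with $N\geq7m$. Give the sets distinct positions in $\{0,\dots,N-1\}$, and do the same for the elements. Split the incidences into $8$ matchings, using K\"onig's theorem. Extend each matching to a permutation of the positions, and factor it as $\pi_{2r-1}\cdots\pi_1$ by result (2) of Section \ref{prelim}. Let $\pi_t$ be the identity for $t\geq2r$.

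Replace each incidence between a set $S$ and an element $e$ by a path
\[
S,\ e_1,\ S_1,\ e_2,\ S_2,\ \dots,\ e_{2r},\ S_{2r},\ e
\]
of new elements and sets. The elements $e_i$ force $S_{2r}$ to be chosen exactly when $S$ is, so the instance is equivalent. Place the $t$-th new node of the path at the image of the position of $S$ under $\pi_t\cdots\pi_1$. Each position now holds at most $32r+2$ nodes, and incident nodes have positions differing by $0$ or a power of $2$.

\textbf{Step 3: triangles.} Consider the graph on $(\mathbb Z/18)^2$ with steps $\pm(1,0)$, $\pm(0,1)$ and $\pm(1,1)$. It is properly coloured by the sum of the coordinates modulo $3$. Its triangles are the \emph{up} triangles $\{y,y+(1,0),y+(1,1)\}$ and the \emph{down} triangles $\{y,y+(0,1),y+(1,1)\}$.

Deleting the three edges of the down triangle at $y=(0,0)$ leaves a hole bounded by the induced cycle
\[
(-1,0),\ (0,0),\ (1,0),\ (1,1),\ (1,2),\ (0,1),
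\]
which we call a \emph{port}. Translations by multiples of $6$ give nine disjoint ports with no edges between them, and preserve the colours.

Take one $6$-cycle for each element. For each set take a copy of the torus, open one port for each of its elements, and identify that port with the element's $6$-cycle, respecting the colours. Add two isolated triangles at position $0$, and call the result $\Gamma$. Vertices of ports take the position of their element, and the other vertices of a torus take the position of its set. Then (1) and (2) hold.

Apart from the two isolated ones, every triangle of $\Gamma$ is a surviving triangle of one torus. In a torus, an edge of a port lies in one surviving triangle, which is down. Every other edge lies in one up and one down triangle, and the surviving triangles are connected through these edges. So a partition into triangles uses, in each torus, either all the up triangles or all the down triangles. The second choice covers the edges of all its ports, and the first covers none of them. Hence partitions correspond to exact covers.
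\end{proof}

\begin{proposition}\label{numbers}
In polynomial time one can assign distinct positive integers $x_e$ to the edges of $\Gamma$, with sum at most $m^2\,2^{O(\sqrt{\log m})}$, such that $x_e+x_f=x_g$ if and only if $e,f,g$ form a triangle in which $g$ joins $U_0$ to $U_2$.
\end{proposition}

\begin{proof}
Put $h=\lceil\sqrt r\,\rceil$ and $b=2^h$, and write the positions with $h$ digits in base $2b$. Define the \emph{class} of a position to be the set of places where its digit is at least $b$, together with the sum of the squares of its digits reduced modulo $b$. There are $2^{O(\sqrt{\log m})}$ classes.

If $y+y'=2y''$ holds within one class, then the reduced digit vectors satisfy the same equation, because no carries occur. They have the same Euclidean length, and therefore
\begin{equation}\label{behrend}
y=y'=y''.
\end{equation}

Colour $\Gamma$ greedily with $O(\log m)$ colours so that two vertices receive different colours if they have the same position or are at distance at most $3$.The \emph{tag} $\tau(v)$ records this colour, the part containing $v$, and the class of $p(v)$. A vertex is determined by its tag and position. The \emph{extended tag} of $v$ records $\tau(v)$ and the pairs $(\tau(w),p(w)-p(v))$ for all neighbours $w$. As the degree is bounded, the number $\Theta$ of extended tags is $2^{O(\sqrt{\log m})}$.

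Number the extended tags $1,\dots,\Theta$, listing those of $U_0$ first and those of $U_2$ last. If $v$ has number $t$, put $\sigma(v)=t+t^2W+t^3W^2$, where $W=4\Theta^3$. A sum of two or three values of $\sigma$ determines the first three power sums of the numbers involved. It therefore determines the multiset of extended tags, once the number of summands is known.

For an edge $uv$ with $u\in U_i$, $v\in U_j$ and $i<j$, define
\[
x_{uv}=\bigl(jp(v)-ip(u)\bigr)+6N\bigl(\sigma(v)-\sigma(u)\bigr).
\]
The first bracket has absolute value less than $2N$. So $x_{uv}$ is positive and at most $m\,2^{O(\sqrt{\log m})}$, which gives the bound on the sum. Also, an equation $x_e=x_f$ or $x_e+x_f=x_g$ must hold for each of the two brackets separately. Every triangle satisfies the required equation, by telescoping.

Suppose that $x_{uv}=x_{u'v'}$. By the second bracket, $u,u'$ have the same extended tag, and so do $v,v'$. Since the neighbours of a vertex have distinct tags, $p(v)-p(u)=p(v')-p(u')$. The first bracket now gives $p(u)=p(u')$, so the two edges coincide.

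Suppose that $x_e+x_f=x_g$. By the second bracket, after possibly exchanging $e$ and $f$, we have $e=uv$, $f=v'w$ and $g=u'w'$. Here $u,u'\in U_0$ share an extended tag, as do $v,v'\in U_1$ and $w,w'\in U_2$. In particular, $w'$ has a neighbour $v''$ with $\tau(v'')=\tau(v')$ and $p(w')-p(v'')=p(w)-p(v')$. The first bracket reads $p(v)+2p(w)-p(v')=2p(w')$, which becomes
\[
p(v)+p(v')=2p(v'').
\]
By \eqref{behrend} these three positions agree. Hence $v=v'$, and then $w=w'$. Finally, $u$ and $u'$ have the same tag and are joined by the walk $uvwu'$, so $u=u'$.
\end{proof}

Let $A$, $B$ and $C$ be the sets of numbers on the edges of type $U_0U_1$, $U_1U_2$ and $U_0U_2$, respectively. If their sizes differ, then the formula is unsatisfiable. So assume that each has size $\mu$, and let $\Sigma$ be the sum of all $3\mu$ numbers.

\begin{definition}[The tube]
Let $T$ have vertices $a_i,b_i,c_i$ for $0\leq i\leq\mu+1$, two of them being adjacent if their letters differ and their indices differ by at most $1$. This is a triangulation. Its faces are $a_0b_0c_0$, $a_{\mu+1}b_{\mu+1}c_{\mu+1}$, and the triangles involving two consecutive indices.

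The vertices with $1\leq i\leq\mu$ are \textbf{items}, and the other six are \textbf{caps}. A face is \textbf{free} if it contains none of the $2\mu$ edges $a_ic_i$, $b_ic_i$ with $1\leq i\leq\mu$. Let $f(v)$ be the number of free faces at $v$. Let $T'$ arise from $T$ by a $4$-glue of length $1$ at each of these $2\mu$ edges, and put $o(v)=\deg_{T'}(v)$.
\end{definition}

No face contains two of the $2\mu$ edges, so there are $2\mu+8$ free faces. We have $o(v)\leq8$ and $f(v)\leq4$, with $f(v)\leq3$ for items. For $2\leq i\leq\mu-1$, all three vertices of index $i$ have $f=2$, while $o(a_i)=o(b_i)=8$ and $o(c_i)=6$.

\begin{definition}[The list of a formula]\label{formula-list}
Assign the numbers of $A$, $B$ and $C$ bijectively to the items with letters $a$, $b$ and $c$, respectively. Indices $1$ and $\mu$ are to receive the numbers of the two isolated triangles. Write $x(v)$ for the number of an item, and put $x(v)=0$ for caps.

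Let $V$ consist of the vertices of $T$, a vertex $z_F$ for each free face $F$, and a set $Q$ of size $2\mu+500\Sigma$. Define
\[
d(v)=o(v)+f(v)+1000\,x(v)\quad(v\in T),\qquad d(z_F)=3,\qquad d(q)=4\quad(q\in Q).
\]
Number the free faces at each vertex $v$ from $1$ to $f(v)$. For a letter $\lambda$ and $1\leq t\leq4$, let $M_{\lambda,t}$ consist of the vertices $v$ with letter $\lambda$ and $f(v)\geq t$, together with $z_F$ for the $t$-th free face $F$ at each such $v$.
\end{definition}

The list $d$ is full. Indeed, compared with $T'$ after $3$-glues at the free faces, it has $500\Sigma$ more entries and its sum is larger by $3000\Sigma$.

\begin{proposition}\label{schur}
The list $d$ has a matched realisation for the twelve sets $M_{\lambda,t}$ if and only if the formula is satisfiable.
\end{proposition}

\begin{proof}
Suppose that the formula is satisfiable. Then the numbers split into triples $(x,y,x+y)\in A\times B\times C$, two of which come from the isolated triangles. Items with the same letter and with indices in $[2,\mu-1]$ have the same values of $o$ and $f$, and lie in the same sets $M_{\lambda,t}$. After renaming them, we may assume that $x(a_i)+x(b_i)=x(c_i)$ for every $i$.

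In $T$, perform $4$-glues of length $1+1000x(a_i)$ at $a_ic_i$ and of length $1+1000x(b_i)$ at $b_ic_i$. Then perform $3$-glues at the free faces. This is a matched realisation.

Conversely, suppose that a matched realisation exists. The vertices $z_F$ are pairwise non-adjacent and make up half of each $M_{\lambda,t}$, so they are matched with vertices of $T$. Each $z_F$ lies in one set for each letter, so its three partners are distinct and are all of its neighbours.

Cut all the $z_F$. We obtain a triangulation $K$ with $2\mu+8$ \emph{marked} faces, all of whose corners are vertices of $T$. Each vertex $v$ of $T$ lies on exactly $f(v)$ marked faces, and has degree $o(v)+1000x(v)$.

Apply Proposition \ref{dissection} to $Q$, so that $H$ is the vertex set of $T$ and $|H|=3\mu+6$. Let $S$ be the multigraph on $H$ in which each strip gives an edge between its poles, weighted by its length. If $K[H]$ has $g$ unmarked triangular faces, then $6\mu+8-2s=2\mu+8+g$, so
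\[
s=2\mu-g/2.
\]
By Proposition \ref{alternating}, at least $\mu+g/2$ components of $S$ are trees containing no cap. Call such a tree \emph{small} if it has at most three vertices. Call an item $v$ \emph{heavy} if $\delta(v)>90$.

Consider a small tree without heavy items. By \eqref{error}, each of its vertices satisfies $|w(v)-1000x(v)|\leq270$. Since $3\cdot270<1000$, Proposition \ref{alternating} gives $\sum\pm x(v)=0$. The numbers are positive and distinct, so
\begin{equation}\label{triple}
\text{the tree has three vertices, and their numbers have the form }x,\ y,\ x+y.
\end{equation}

Let $h$ be the number of heavy items, $\nu$ the number of small trees, and $X$ the number of items outside the small trees. It remains to show that $h=X=0$.

Every other tree without a cap uses at least four of these $X$ items. By \eqref{triple}, at most $h$ small trees have fewer than three vertices. Therefore
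\begin{equation}\label{counts}
\nu\geq\mu+\frac g2-\frac X4,\qquad 3\mu-X\geq3\nu-2h,\qquad\text{and so}\qquad 6g+X\leq8h.
\end{equation}
Call a face of $K[H]$ \emph{exceptional} if it is an unmarked triangle, or a quadrilateral whose strip does not belong to a small tree. The small trees contain $3\mu-X-\nu$ edges. By \eqref{counts}, the number of exceptional faces is
\[
g+s-(3\mu-X-\nu)=\frac g2+X+\nu-\mu\leq\frac g2+\frac{2X}3+\frac{2h}3\leq6h.
\]

Now let $v$ be heavy. Three consecutive faces around $v$ cannot all be non-exceptional quadrilaterals having $v$ as an end. Indeed, their strips would form a path in $S$ through four distinct neighbours of $v$. So more than $30$ faces at $v$ are of other kinds. At most three of these are marked, and at most two are non-exceptional quadrilaterals with pole $v$. Hence $v$ lies on more than $25$ exceptional faces.

A face has at most four corners, so $25h\leq4\cdot6h$. Thus $h=0$, and $X=0$ by \eqref{counts}. The small trees therefore partition the items into triples as in \eqref{triple}. By Propositions \ref{numbers} and \ref{graph}, the formula is satisfiable.
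\end{proof}

\begin{theorem}\label{time}
Assume ETH. There is a constant $C$ such that no deterministic algorithm decides whether a full list of length $n$ is planar in time $2^{\sqrt n/2^{C\sqrt{\log n}}}n^{O(1)}$.
\end{theorem}

\begin{proof}
Given a formula with $m$ clauses, apply Theorem \ref{forcing} to the list and the twelve sets of Definition \ref{formula-list}. By Proposition \ref{schur}, this produces in polynomial time a full list which is planar if and only if the formula is satisfiable. By Proposition \ref{numbers}, its length satisfies $n\leq m^22^{c\sqrt{\log m}}$ for an absolute constant $c>0$.

Take $C=c$. The function $\sqrt n/2^{C\sqrt{\log n}}$ is eventually increasing, and its value at this upper bound for $n$ is $o(m)$. An algorithm as in the statement would therefore decide satisfiability in time $2^{o(m)}$, contrary to ETH.
\end{proof}

\section{Nearly planar lists}\label{nearly}

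In the previous section we used Theorem \ref{forcing} with a bounded number of sets. With logarithmically many sets its cost is still polynomial, and we can prescribe the corners of faces one binary digit at a time.

Let $P$ be a connected plane graph with $m\geq3$ vertices and maximum degree at most $6$. Deciding whether $P$ is $3$-colourable is NP-complete, by result (3) of Section \ref{prelim} after joining components by bridges.

In each face of $P$, draw a cycle with one new vertex for each step of the boundary walk. Join that vertex to both ends of the corresponding edge, and triangulate the inside of the cycle by a zigzag. This gives a triangulation $P^+$ of bounded degree with $O(m)$ vertices. Every face has at most two corners in $P$, and if it has two, then they are adjacent in $P$.

Choose an outer face of $P^+$ with no corner in $P$. Put a nest into it, and take the triangle of the nest as the new outer face. Call the result $D$. By a face of $D$ we always mean a bounded face.

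\begin{definition}[Labels and tiles]
A \textbf{label} of a vertex $a$ of $D$ is a pair $(a,c)$, where $c\in\{1,2,3\}$ if $a\in P$, and $c=0$ otherwise. A \textbf{tile} on a face of $D$ is a choice of labels for its corners in which two corners from $P$ never have the same $c$. So each face has $1$, $3$ or $6$ tiles.
\end{definition}

Fix a proper colouring $\kappa$ of $D$ with boundedly many colours, and number the faces at each vertex $1,2,\dots$. Assign to each label $\lambda$ a non-empty set $\gamma(\lambda)$ of positive integers of size $O(\log m)$, so that none of these sets contains another. For instance, record the positions of the ones in a binary code for $\lambda$ followed by its complement.

\begin{definition}[The list of a plane graph]\label{graph-list}
Let $R$ be a positive multiple of $6$. Take a triangulation with $R+2$ vertices, put nests into $R$ of its faces, and fill the triangle of each nest with a copy of $D$. Perform a $3$-glue at every face of every copy, and let $Z$ be the set of glued vertices. Let $d$ be the degree list of the result.

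Distribute the labels of each vertex $a$ equally among its $R$ copies. Distribute the tiles on each face $F$ equally among the $R$ vertices of $Z$ glued into copies of $F$. For each colour $\alpha$ and all $j,t$, let $M_{\alpha,j,t}$ be defined as follows. Whenever $\kappa(a)=\alpha$, the vertex $a$ has a $j$-th face $F$, and $\lambda$ is a label of $a$ with $t\in\gamma(\lambda)$, include
\begin{enumerate}
\item the copies of $a$ with label $\lambda$, and
\item the vertices of $Z$ whose tile is on $F$ and has label $\lambda$ at $a$.
\end{enumerate}
\end{definition}

Discard the empty sets, and let $k=O(\log m)$ be the number that remain. Exactly half of each set lies in $Z$.

\begin{lemma}\label{colourable}
If $P$ is $3$-colourable, then $d$ has a matched realisation.
\end{lemma}

\begin{proof}
Colour the $R$ copies of $P$ with the six permutations of one $3$-colouring, using each equally often. The resulting labels and tiles occur with the frequencies of Definition \ref{graph-list}. All copies of a vertex of $P$ have the same degree, as do all vertices of $Z$. So after renaming vertices, each tile agrees with the labels of its three neighbours. In $M_{\alpha,j,t}$, match each vertex of $Z$ with its neighbour of colour $\alpha$.
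\end{proof}

\begin{proposition}\label{sheet}
Let $K$ be a triangulation with at most $\Delta$ bad vertices for $d$, in which each $M_{\alpha,j,t}$ has a matching missing at most $2\Delta$ vertices. If $R>20k^3\Delta$, then $P$ is $3$-colourable.
\end{proposition}

\begin{proof}
Fix these matchings. An edge inside $Z$ has a bad endpoint, so each matching has at most $\Delta$ such edges. Hence in each set at most $4\Delta$ vertices of $Z$ lack a partner outside $Z$. As the two halves have equal size, at most $4\Delta$ vertices outside $Z$ lack a partner in $Z$.

Call $z\in Z$ \emph{good} if it has degree $3$ and has a partner outside $Z$ in every set containing it. At most $(4k+1)\Delta$ vertices of $Z$ are not good.

The partners of a good $z$ have the three different colours of the corners of its tile, so $z$ has exactly one neighbour of each of these colours. If a corner has label $\lambda$, then the corresponding neighbour is the partner of $z$ for every $t\in\gamma(\lambda)$. Its label $\lambda'$ thus satisfies $\gamma(\lambda)\subseteq\gamma(\lambda')$, which forces $\lambda'=\lambda$. So the neighbours of $z$ carry exactly the labels of its tile.

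Call a copy $u$ of a vertex $a\in P^+$ \emph{good} if it has degree $d(u)=2\deg_D(a)$ and is matched with a good vertex of $Z$ in every set containing it. The number of copies which are not good is at most
\[
\Delta+k\bigl(4\Delta+(4k+1)\Delta\bigr)\leq10k^2\Delta.
\]

Let $u$ be a good copy of $a$. Its partner in a set $M_{\kappa(a),j,t}$ has a tile on the $j$-th face at $a$. So $u$ has a good neighbour in $Z$ for each face at $a$. These neighbours are pairwise non-adjacent and make up half of the link of $u$, so they alternate with the other neighbours. Each lies between copies of the other two corners of its face. Since every neighbour of $a$ lies on exactly two faces at $a$, we obtain the following.
\begin{itemize}
\item[$(*)$] The neighbours of $u$ outside $Z$ consist of exactly one copy of each neighbour of $a$ in $D$. For each face $abc$ of $D$, the copies of $b$ and $c$ among them are adjacent, and a good vertex of $Z$ is adjacent to both of them and to $u$.
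\end{itemize}

Choose a rooted spanning tree of $P^+$. Starting at each of the $R$ copies of the root, try to lift this tree to $K$ by $(*)$, abandoning the attempt on reaching a vertex which is not good. By $(*)$ and induction along the tree, two attempts never reach the same good vertex.

A vertex $v\notin Z$ is adjacent to at most $k$ good vertices of $Z$, since each of them is a partner of $v$. By $(*)$, it is therefore adjacent to at most $2k$ good copies. So each copy which is not good ends at most $2k$ attempts. As $R>20k^3\Delta$, some attempt succeeds. Write $\tilde a$ for the resulting good copy of $a\in P^+$.

We claim that $\tilde b\tilde c$ is an edge of $K$ for every edge $bc$ of $P^+$. The edges outside the spanning tree are dual to a spanning tree of the dual graph, which we root at the outer face of $P^+$. Treat these edges in order from the leaves to the root. Then each edge $bc$ is a side of a bounded face $abc$ whose other two sides are already known to lift. Applying $(*)$ at $\tilde a$ proves the claim.

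Finally, let $ab$ be an edge of $P$. By $(*)$, some good vertex of $Z$ is adjacent to both $\tilde a$ and $\tilde b$. Their labels belong to its tile, so their second coordinates differ. These coordinates therefore give a proper $3$-colouring of $P$.
\end{proof}

\begin{theorem}\label{gap}
For every $\varepsilon>0$, it is NP-hard to distinguish the full lists $d^*$ of length $n$ with $\dist(d^*)=0$ from those with $\dist(d^*)>n^{1-\varepsilon}$.
\end{theorem}

\begin{proof}
We may assume that $\varepsilon<1$. Apply Theorem \ref{forcing} to Definition \ref{graph-list}. Since $k=O(\log m)$, there is an absolute constant $c$ such that $d^*$ has length $n\leq Rm^c$, and such that $40k^336^k\leq m^c$.

If $P$ is $3$-colourable, then $d^*$ is planar by Lemma \ref{colourable}. Otherwise, Theorem \ref{forcing}(2) and Proposition \ref{sheet} give
\[
R\leq20k^3\cdot2\cdot36^k\dist(d^*),\qquad\text{so}\qquad\dist(d^*)\geq Rm^{-c}.
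\]
Choose $R=6m^{\lceil2c/\varepsilon\rceil}$. The construction then takes polynomial time, and
\[
n^{1-\varepsilon}\leq Rm^cR^{-\varepsilon}<Rm^{-c}.\qedhere
\]
\end{proof}

We finish by returning to Eberhard's theorem.

\begin{corollary}\label{hexagons}
Let $L$ be a list of $N$ integers, each at least $3$ and different from $6$, with $\sum_{\ell\in L}(6-\ell)=12$. Let $\eta(L)$ be the least number of hexagons in a simple convex polyhedron whose other faces have the sizes in $L$. For every $\varepsilon>0$, it is NP-hard to compute $\eta(L)$ within an additive error of $N^{1-\varepsilon}$.
\end{corollary}

\begin{proof}
By duality and Steinitz's theorem, $\eta(L)$ is the least number of sixes which can be appended to $L$ to give the degree list of a triangulation. Take the list $d^*$ constructed in Theorem \ref{gap} for $\varepsilon/2$. Let $p$ be its number of sixes, and obtain $L$ by deleting them.

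The list $d^*$ is the double of a list on some set $V$ along a set $M$ of size $3q\geq6$. Suppose that $L$ together with $p-j$ sixes is realised by a triangulation, where $j>0$. Cutting its $2|V|-4-q$ vertices of degree $3$ leaves a triangulation with $|V|-j$ vertices, in which only $q-2j$ faces held no cut vertex. By \eqref{parity}, each of the $3q$ vertices of $M$ lies on one of these faces, which is impossible. Hence $\eta(L)\geq p$, with equality if $d^*$ is planar.

On the other hand, deleting $\eta(L)-p$ vertices of degree $6$ from an optimal triangulation shows that $\dist(d^*)\leq6(\eta(L)-p)$. So either $\eta(L)=p$ or $\eta(L)>p+n^{1-\varepsilon/2}/6$, according as $P$ is $3$-colourable or not. Since $N\leq n$, an estimate within $N^{1-\varepsilon}$ separates these two cases for all large $n$.
\end{proof}

\end{document}
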